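# A short proof that the Brownian graph has Fourier dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraser and Sahlsten proved that the graph of Brownian motion almost surely has Fourier dimension 1, and that its natural measure has Fourier decay $O(|\xi|^{-1/2}\sqrt{\log|\xi|})$. We give a self-contained proof of both statements in about a page. One telescoping sum of bounded martingale differences handles all directions at once, with no stochastic calculus and no moment expansion. The upper bound on the dimension follows directly from Plancherel's theorem.

## 1. Introduction

For a Borel probability measure $\nu$ on $\mathbb R^d$, put $\widehat\nu(\xi)=\int e^{i\xi\cdot x}\,d\nu(x)$. The convention $e^{-2\pi i\xi\cdot x}$ of [FS] only rescales $\xi$. The *Fourier dimension* $\dim_F A$ of a Borel set $A\subset\mathbb R^2$ is the supremum of those $s\in[0,2]$ for which some probability measure $\nu$ with $\nu(A)=1$ satisfies $\widehat\nu(\xi)=O(|\xi|^{-s/2})$.

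Let $W$ be standard real Brownian motion. Let $\mu$ be the image of Lebesgue measure on $[0,1]$ under $t\mapsto(t,W_t)$, so that

$$\widehat\mu(a,b)=\int_0^1 e^{i(at+bW_t)}\,dt .$$

**Theorem.** *Almost surely,*

$$\limsup_{|\xi|\to\infty}\ \sqrt{\frac{|\xi|}{\log|\xi|}}\;|\widehat\mu(\xi)|\le 27, \tag{1}$$

*and the graph of $W$, over $[0,1]$ or over $[0,\infty)$, has Fourier dimension $1$.*

This is Theorem 1.3 of Fraser and Sahlsten [FS] together with their decay estimate (1.2), here with an explicit constant that we have not optimised.

### Previous proofs

I know of two earlier proofs of the lower bound $\dim_F\ge1$. Both treat horizontal and vertical frequencies separately.

- **Fraser and Sahlsten [FS].** For nearly horizontal frequencies they cut the integral at a random time, then apply Itô's formula and the Burkholder–Davis–Gundy inequality. For the other frequencies they quote Kahane's moment estimates for Brownian images [K]. Another lemma of Kahane passes from lattices to the plane. Dysthe and Lai [DL] adapted this method to additive processes.
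- **Lai and Lee [LL].** They avoid stochastic calculus, and cover fractional Brownian motion with $H\ge1/2$ and symmetric stable processes. Their shortest route to the Brownian case is their Theorem 1.2 with $\alpha=2$. For horizontal frequencies they expand the $2q$-th moment over simplices and integrate by parts $q$ times, producing $3^q$ terms per simplex. For vertical frequencies they use moment bounds for the image measure. A quoted lemma then converts moments into dimension. Lee and Tindel [LT] extended this method to $H<1/2$.

Both proofs take the upper bound $\dim_F\le1$ from Fraser, Orponen and Sahlsten [FOS]. That proof uses sliced measures and an energy inequality of Orponen.

### What is new

The contribution is the proof. Up to an error of size 2, the quantity $\lambda\widehat\mu(a,b)$, where $\lambda=b^2/2-ia$, is a sum of $\lceil|\lambda|\rceil$ martingale differences bounded by 3. Square-root cancellation makes $\widehat\mu$ of size at most about $|\lambda|^{-1/2}$, and $|\lambda|\ge|\xi|-1$ in every direction. This observation (Section 2) replaces both the horizontal and the vertical analysis. A union bound then gives (1) (Section 3). For the upper bound, a second application of Plancherel's theorem replaces slicing and energies (Section 4).

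We use no result from the papers above. The tools are the Azuma–Hoeffding inequality, whose short proof we include, the Borel–Cantelli lemma and Plancherel's theorem. The argument also applies to many Lévy processes (Section 5).

### Sources of the ideas

The martingale below is the one in Dynkin's formula. It equals the stochastic integral that [FS] use for horizontal frequencies, although we never need that representation. Catellier and Gubinelli [CG] applied the Azuma–Hoeffding inequality to oscillatory integrals along random paths to obtain decay in the space frequency $b$; see also [GG]. Here the time step is $1/|\lambda|$, up to rounding, with $\lambda$ complex, which captures the decay in $a$ as well. The net argument is standard. The first step of Section 4, that the projected measure has an $L^2$ density, is also the first step in [FOS].

## 2. The estimate at one frequency

We use the following form of the **Azuma–Hoeffding inequality** [A, H]. *If $D_1,\dots,D_N$ are complex martingale differences with $|D_k|\le c$, then for $x>0$,*

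$$\mathbb P\big(|D_1+\dots+D_N|>2cx\sqrt N\big)\le4e^{-x^2}. \tag{2}$$

To recall the proof, let $(d_k)$ be one of the four real sequences $\pm\operatorname{Re}D_k$, $\pm\operatorname{Im}D_k$. By convexity, $e^{\theta d_k}\le\cosh(c\theta)+(d_k/c)\sinh(c\theta)$. Successive conditioning gives $\mathbb E\,e^{\theta\sum d_k}\le\cosh^N(c\theta)\le e^{Nc^2\theta^2/2}$. Markov's inequality with $\theta=(x/c)\sqrt{2/N}$ gives $\mathbb P(\sum d_k>cx\sqrt{2N})\le e^{-x^2}$. The event in (2) is contained in the union of these four events.

**Lemma.** *Let $\xi=(a,b)\in\mathbb R^2$ and $\lambda=b^2/2-ia$. If $|\lambda|\ge1$ and $x\ge1$, then*

$$\mathbb P\big(|\widehat\mu(\xi)|>11\,x\,|\lambda|^{-1/2}\big)\le4e^{-x^2}.$$

*Proof.* Put $Z_t=e^{i(at+bW_t)}$, so that $|Z_t|=1$ and $\mathbb EZ_t=e^{-\lambda t}$. Let $N=\lceil|\lambda|\rceil$ and $h=1/N$, and define

$$D_k=Z_{kh}-Z_{(k-1)h}+\lambda\int_{(k-1)h}^{kh}Z_t\,dt,\qquad k=1,\dots,N.$$

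Then $|D_k|\le2+|\lambda|h\le3$, and the sum telescopes:

$$D_1+\dots+D_N=Z_1-1+\lambda\,\widehat\mu(\xi). \tag{3}$$

Let $(\mathcal F_t)$ be the filtration of $W$, so that $D_k$ is $\mathcal F_{kh}$-measurable, and put $s=(k-1)h$. Since $W$ has stationary independent increments, $(Z_{s+u}/Z_s)_{u\ge0}$ is a copy of $Z$ independent of $\mathcal F_s$. Hence

$$\mathbb E[D_k\mid\mathcal F_s]=Z_s\Big(e^{-\lambda h}-1+\lambda\int_0^he^{-\lambda u}\,du\Big)=0 .$$

So (2) applies with $c=3$. By (3) and $N\le2|\lambda|$, outside an event of probability at most $4e^{-x^2}$ we have

$$|\lambda|\,|\widehat\mu(\xi)|\le2+6x\sqrt{2|\lambda|}\le11\,x\sqrt{|\lambda|}. \qquad\blacksquare$$

## 3. All frequencies: proof of (1)

For each integer $n\ge2$ let

$$\Lambda_n=\{\eta\in n^{-1}\mathbb Z^2:\ n+1\le|\eta|\le n+4\}.$$

This set has $O(n^4)$ points. Since $(b^2/2-1)^2\ge0$, every $\eta=(a,b)\in\Lambda_n$ satisfies

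$$|\lambda|^2=a^2+b^4/4\ \ge\ a^2+b^2-1\ \ge\ n^2. \tag{4}$$

Apply the Lemma with $x=\sqrt{6\log n}$ at each point of $\Lambda_n$. As $11\sqrt6<27$,

$$\mathbb P\Big(\max_{\eta\in\Lambda_n}|\widehat\mu(\eta)|>27\sqrt{\tfrac{\log n}{n}}\Big)\le4n^{-6}\,\#\Lambda_n=O(n^{-2}).$$

By the Borel–Cantelli lemma, almost surely only finitely many of these events occur.

Fix a continuous path for which this is so. Since $|e^{iu}-e^{iv}|\le|u-v|$, the function $\widehat\mu$ is Lipschitz with constant $R=\sup_{t\le1}|(t,W_t)|<\infty$. Given $\xi$ with $|\xi|$ large, let $n=\lfloor|\xi|\rfloor-2$. A nearest point of $n^{-1}\mathbb Z^2$ is within $1/n$ of $\xi$, and so lies in $\Lambda_n$. Therefore

$$|\widehat\mu(\xi)|\le27\sqrt{\frac{\log n}{n}}+\frac Rn .$$

Since $n/|\xi|\to1$, this proves (1). In particular $\widehat\mu(\xi)=O(|\xi|^{-s/2})$ for every $s<1$, so the graph has Fourier dimension at least 1. $\blacksquare$

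## 4. The upper bound

Let $f$ be any real Borel function on an interval, and let $\nu$ be a probability measure on its graph. Suppose, for a contradiction, that $|\widehat\nu(\xi)|\le C|\xi|^{-s/2}$ for some $s>1$ and all $\xi\neq0$. If $\tau$ is the projection of $\nu$ to the first coordinate, then

$$\widehat\nu(a,b)=\int e^{iat}\,e^{ibf(t)}\,d\tau(t).$$

The function $\widehat\tau=\widehat\nu(\cdot,0)$ is bounded by $\min(1,C|a|^{-s/2})$, so it lies in $L^2(\mathbb R)$. By Plancherel's theorem, $\tau$ has a density $g\in L^2(\mathbb R)$.

For each $b>0$, the function $\widehat\nu(\cdot,b)$ is then the Fourier transform of $e^{ibf}g$, which has the same modulus as $g$. By Plancherel's theorem again,

$$2\pi\|g\|_2^2=\int_{\mathbb R}|\widehat\nu(a,b)|^2\,da\le C^2\int_{\mathbb R}\frac{da}{(a^2+b^2)^{s/2}}=C^2\,b^{1-s}\int_{\mathbb R}\frac{du}{(1+u^2)^{s/2}} .$$

The last integral is finite. Letting $b\to\infty$ gives $g=0$, which contradicts $\int g=1$.

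So the graph of $f$ has Fourier dimension at most 1. Taking $f=W$ completes the proof of the Theorem. $\blacksquare$

## 5. A by-product: Lévy processes

This section is not needed for the Theorem. Let $X$ be a real Lévy process with càdlàg paths, and write $\mathbb Ee^{ibX_t}=e^{-t\psi(b)}$. Define $\mu$ as before, with $X$ in place of $W$.

**Corollary.** *Suppose that for some $K>0$ and all $b\in\mathbb R$,*

$$|b|+|\operatorname{Im}\psi(b)|\le K\big(1+\operatorname{Re}\psi(b)\big). \tag{5}$$

*Then almost surely $\widehat\mu(\xi)=O(|\xi|^{-1/2}\sqrt{\log|\xi|})$ as $|\xi|\to\infty$, and the graph of $X$ has Fourier dimension $1$.*

*Proof.* The Lemma and its proof hold word for word with $\lambda=\psi(b)-ia$. Since $\operatorname{Re}\psi(b)=\operatorname{Re}\lambda$, condition (5) gives

$$|a|+|b|\le|\lambda|+|\operatorname{Im}\psi(b)|+|b|\le(K+1)|\lambda|+K .$$

Thus $|\lambda|\ge n/(K+2)$ on $\Lambda_n$ for large $n$, which replaces (4). Càdlàg paths are Borel and bounded on $[0,1]$. So Section 3 applies with $27\sqrt{K+2}$ in place of $27$, and Section 4 is unchanged. $\blacksquare$

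Condition (5) holds for $\psi(b)=|b|^\alpha$ with $1\le\alpha\le2$. This recovers the dimension-one statement of [LL, Theorem 1.2], with a logarithmic rate. It also holds for non-symmetric stable processes of index $\alpha>1$, and for Brownian motion plus any independent Lévy process, since then $\operatorname{Re}\psi(b)\ge b^2/2$ and $|\psi(b)|=O(1+b^2)$.

## References

[A] K. Azuma, *Weighted sums of certain dependent random variables*, Tôhoku Math. J. 19 (1967), 357–367.

[CG] R. Catellier and M. Gubinelli, *Averaging along irregular curves and regularisation of ODEs*, Stochastic Process. Appl. 126 (2016), 2323–2366. arXiv:1205.1735.

[DL] D. Dysthe and C.-K. Lai, *Hausdorff and Fourier dimension of graph of continuous additive processes*, arXiv:2107.10321.

[FOS] J. M. Fraser, T. Orponen and T. Sahlsten, *On Fourier analytic properties of graphs*, Int. Math. Res. Not. 2014, no. 10, 2730–2745. arXiv:1211.4803.

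[FS] J. M. Fraser and T. Sahlsten, *On the Fourier analytic structure of the Brownian graph*, Anal. PDE 11 (2018), 115–132. arXiv:1506.03773.

[GG] L. Galeati and M. Gubinelli, *Prevalence of ρ-irregularity and related properties*, arXiv:2004.00872.

[H] W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963), 13–30.

[K] J.-P. Kahane, *Some Random Series of Functions*, 2nd ed., Cambridge University Press, 1985.

[LL] C.-K. Lai and C. Y. Lee, *Fourier dimension of the graph of fractional Brownian motion with $H\ge1/2$*, arXiv:2502.09032.

[LT] C. Y. Lee and S. Tindel, *On the Fourier dimension of fractional Brownian graphs*, arXiv:2510.09818.
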